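\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm}{Theorem}

\begin{document}

\title[]{Free Convolution Powers \\via a Conservation Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider polynomials of degree $n$ whose roots are real, bounded and asymptotically distributed according to $\mu$. Steinerberger predicted, and Hoskins and Kabluchko proved, that the roots of their $\lfloor tn \rfloor$-th derivatives are described by the free convolution power $\mu^{\boxplus 1/(1-t)}$. We give a one-page proof from the definitions. The Taylor coefficients of the $R$-transform are contour integrals, and differentiating the polynomial changes their integrands, to first order, by an exact derivative.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Free Convolution.}
A finite positive measure $\sigma$ with compact support in $\mathbb{R}$ has the Cauchy transform
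$$ G_{\sigma}(z) = \int_{\mathbb{R}} \frac{d\sigma(x)}{z-x}.$$
If $\sigma$ is a probability measure with mean $a$, then $G_{\sigma}(z) = z^{-1} + a z^{-2} + \dots$ is invertible near infinity. Its inverse has the form
$$ s \mapsto \frac{1}{s} + R_{\sigma}(s),$$
where the \textit{$R$-transform} $R_{\sigma}$ is holomorphic near $0$ and $R_{\sigma}(0) = a$. The $R$-transform determines $G_\sigma$ near infinity, hence the moments of $\sigma$, hence $\sigma$ itself.

Voiculescu's free convolution \cite{voic} is the operation that adds $R$-transforms. For real $k \geq 1$, the power $\mu^{\boxplus k}$ is accordingly defined as the compactly supported probability measure with
$$ R_{\mu^{\boxplus k}} = k R_{\mu} \qquad \mbox{near } 0.$$
Its existence is due to Bercovici \& Voiculescu \cite{berc} for large $k$ and to Nica \& Speicher \cite{nica} in general. We need nothing from free probability beyond this definition, not even existence, which comes out of the proof.

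\subsection{Polynomials.}
Let $p_n$ be a polynomial of degree $n$ with all roots in a fixed interval $[-L,L]$. By Rolle's theorem, the roots of its derivatives lie there as well. We record them, with multiplicity, in the measures
$$ \mu_{n,j} = \frac{1}{n} \sum_{p_n^{(j)}(x) = 0} \delta_x, \qquad 0 \leq j < n,$$
so that $\mu_{n,j}$ has mass $1 - j/n$. Suppose that $\mu_{n,0}$ converges weakly to $\mu$. By the law of large numbers, this holds almost surely if the roots of $p_n$ are independent samples from a compactly supported probability measure $\mu$.
\begin{quote}
\textbf{Question.} Given $0 \leq t < 1$, what is the limit of $\mu_{n, \lfloor tn \rfloor}$?
\end{quote}
Steinerberger \cite{steini} posed this problem. Assuming that the limit exists and has a density $u(t,x)$, he formally derived the equation
\begin{equation} \label{pde}
u_t + \frac{1}{\pi} \left( \arctan \frac{Hu}{u} \right)_x = 0,
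\end{equation}
where $H$ is the Hilbert transform. In \cite{steini2} he matched it with an equation of Shlyakhtenko \& Tao \cite{shlya} for $\mu^{\boxplus k}$. This gave a formal identification of the two evolutions for densities that are positive exactly on an interval. The first rigorous proof is due to Hoskins \& Kabluchko \cite{hk}; later ones are discussed in \S 2.2.

\section{The Result}
\subsection{The Equivalence.}
We prove the theorem of \cite{steini2} in its rigorous form. The existence of the limit and of its density are conclusions, and the support of $\mu$ need not be an interval.

\begin{thm}
Suppose that $p_n$ has degree $n$, that its roots lie in $[-L,L]$ and that $\mu_{n,0} \rightarrow \mu$ weakly. Let $k \geq 1$ be real and $t = 1 - 1/k$. Then $\mu_{n, \lfloor tn \rfloor}$ converges weakly to a measure $\mu_t$, and
$$ \mu^{\boxplus k}(A) = k \, \mu_t(A/k) \qquad \mbox{for all Borel sets } A \subset \mathbb{R}.$$
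If $\mu$ has a density $u(0,x)$, then $\mu_t$ has a density $u(t,x)$, and the identity reads
$$ \mu^{\boxplus k} = u\left(1 - \frac{1}{k}, \frac{x}{k}\right) dx.$$
\end{thm}

The statement is known; our contribution is the proof. It follows the numbers
$$ I_{\ell}(\sigma) = \frac{1}{2\pi i} \oint \frac{dz}{G_{\sigma}(z)^{\ell}}, \qquad \ell = 1, 2, \dots,$$
where the integral runs counterclockwise over any sufficiently large circle. For a probability measure they are, up to constants, the Taylor coefficients of the $R$-transform. One differentiation changes them by only $O(n^{-2})$, so they survive $tn$ differentiations. The rescaling in the Theorem then multiplies each of them by $k$.

\subsection{Some Connections.} We compare the argument with earlier work.\\

\textit{The Hopf Equation.} Closest to ours is the elementary proof of Mart\'inez-Finkelshtein \& Rakhmanov \cite{mfr}. Our starting point, the recursion \eqref{rec} below, is also theirs. They regard it as a discretization of the Hopf equation $g_t = g_z/g$. They construct an analytic solution of that equation on a uniform neighborhood of infinity, and then show that the discrete evolution stays close to it. We need neither step: after integration around a circle, the errors simply add up.\\

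\textit{Finite Free Probability.} Arizmendi, Garza-Vargas \& Perales \cite{agp} deduce the Theorem from the convergence of finite free multiplicative convolution to its free counterpart. Arizmendi, Fujie, Perales \& Ueda \cite{afpu} have a shorter route: finite free cumulants scale exactly under differentiation. It rests on the combinatorial theorem of Arizmendi \& Perales \cite{ap} that these cumulants converge to the free ones; see \cite{af} for an analytic approach to such convergence. Here we work with the free cumulants themselves and need no finite analogue. The paper \cite{afpu} also treats unbounded roots, which lie outside the setting of \cite{steini2} and of this note.\\

\textit{Other Approaches.} The proof in \cite{hk} relies on the exponential asymptotics of the coefficients of real-rooted polynomials \cite{vfo}. Jalowy, Kabluchko \& Marynych \cite{jkm} developed this into a general method using large deviations. For independent complex roots, Jalowy \cite{jal} obtains self-consistent equations by leaving out one root at a time.\\

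\textit{Conservation Laws.} If $\sigma$ has mass $c$, expanding $1/G_{\sigma}$ at infinity gives
$$ I_1(\sigma) = - \frac{1}{2c^3} \int_{\mathbb{R}} \int_{\mathbb{R}} (x-y)^2 \, d\sigma(x) \, d\sigma(y).$$
The conservation of $I_1$ is therefore the quadratic law recorded in \cite{steini2}, where such laws are already linked to free cumulants. The mechanism we use is the classical one by which smooth solutions of a scalar conservation law preserve every integral $\int \varphi(g)$. The formula expressing free cumulants through $I_{\ell}$ is Lagrange inversion; it plays a similar role in Biane's work on characters of symmetric groups \cite{biane}.

\section{Proof}
\begin{proof}
Let $\Gamma$ be the circle $|z| = 3L$. If $\sigma$ is a measure of mass $c > 0$ on $[-L,L]$, then
$$ |z G_{\sigma}(z) - c| = \left| \int_{\mathbb{R}} \frac{x}{z-x} \, d\sigma(x) \right| \leq \frac{c}{2} \qquad \mbox{for } |z| \geq 3L.$$
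Thus $G_{\sigma}$ has no zeros in this region, $I_{\ell}(\sigma)$ may be computed on $\Gamma$, and
\begin{equation} \label{bounds}
|G_{\sigma}| \geq \frac{c}{6L}, \qquad |G_{\sigma}'| \leq \frac{c}{4L^2} \qquad \mbox{on } \Gamma.
\end{equation}

\textit{1. The integrals give the $R$-transform.} Let $\sigma$ be a compactly supported probability measure and write $R_{\sigma}(s) = \sum_{\ell \geq 0} r_{\ell} s^{\ell}$. In $I_{\ell}(\sigma)$, substitute $z = 1/s + R_{\sigma}(s)$. Then $G_{\sigma}(z) = s$ and the orientation is reversed, so for small $\eta > 0$
\begin{equation} \label{lagrange}
I_{\ell}(\sigma) = - \frac{1}{2\pi i} \oint_{|s| = \eta} \frac{R_{\sigma}'(s) - s^{-2}}{s^{\ell}} \, ds = - \ell \, r_{\ell}, \qquad \ell \geq 1.
\end{equation}
The remaining coefficient $r_0$ is the mean of $\sigma$.\\

\textit{2. Differentiation conserves the integrals.} Fix $\ell \geq 1$ and put $m = \lfloor tn \rfloor$. The Cauchy transform of $\mu_{n,j}$ is $g_j = p_n^{(j+1)}/(n p_n^{(j)})$. The logarithmic derivative of this quotient is $g_j'/g_j = n g_{j+1} - n g_j$, that is,
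\begin{equation} \label{rec}
g_{j+1} = g_j (1 + \varepsilon_j), \qquad \varepsilon_j = \frac{g_j'}{n g_j^2}.
\end{equation}
For $j < m$, the measure $\mu_{n,j}$ has mass at least $1/k$, so \eqref{bounds} gives $|1/g_j| \leq 6kL$ and $|\varepsilon_j| \leq 9k/n$ on $\Gamma$. Since $(1+\varepsilon)^{-\ell} = 1 - \ell \varepsilon + O(\varepsilon^2)$, we have on $\Gamma$
$$ \frac{1}{g_{j+1}^{\ell}} = \frac{1}{g_j^{\ell}} - \frac{\ell}{n} \, \frac{g_j'}{g_j^{\ell+2}} + O(n^{-2}),$$
with a constant depending only on $k$, $\ell$ and $L$. The middle term is a constant multiple of the derivative of $g_j^{-\ell-1}$, so its integral over $\Gamma$ vanishes. Integrating and summing over $j < m$, we obtain
\begin{equation} \label{cons}
I_{\ell}(\mu_{n,m}) = I_{\ell}(\mu_{n,0}) + O(n^{-1}).
\end{equation}

\textit{3. The limit.} Every subsequence of $\mu_{n,m}$ has a further subsequence that converges weakly to some measure $\nu$ of mass $1/k$ on $[-L,L]$. The Cauchy transforms then converge on $\Gamma$, so \eqref{cons}, \eqref{bounds} and dominated convergence give $I_{\ell}(\nu) = I_{\ell}(\mu)$ for all $\ell \geq 1$. The probability measure $\rho(A) = k \, \nu(A/k)$ satisfies $G_{\rho}(kz) = G_{\nu}(z)$, and therefore
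$$ I_{\ell}(\rho) = k I_{\ell}(\nu) = k I_{\ell}(\mu).$$
By Vieta's formula, differentiation does not change the average of the roots, so the mean of $\rho$ is $k$ times the mean of $\mu$. By \eqref{lagrange} we now have $R_{\rho} = k R_{\mu}$, which says that $\rho = \mu^{\boxplus k}$. This determines $\nu$. Hence the whole sequence converges, and its limit $\mu_t = \nu$ satisfies the asserted identity.
\end{proof}

It remains to see that $\mu_t$ has a density when $\mu$ does. This regularity property of $\mu^{\boxplus k}$ is known from work of Belinschi \& Bercovici \cite{bel}. We include a direct argument to keep the note self-contained.

\begin{proof}[Proof of the last assertion]
We may assume $t > 0$. Put $g = G_{\mu_t}$ and $\omega = z + t/g$. For large $z$, the relations $g(z) = G_{\rho}(kz)$ and $R_{\rho} = kR_{\mu}$ give $kz = 1/g + kR_{\mu}(g)$. This rearranges to $\omega = 1/g + R_{\mu}(g)$, so
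$$ g = G_{\mu}(\omega).$$
In the upper half-plane, $\operatorname{Im} g < 0$ and $\operatorname{Im} \omega > t |\operatorname{Im} g|/|g|^2 > 0$, so this identity extends there by analytic continuation. Taking imaginary parts,
$$ \int_{\mathbb{R}} \frac{d\mu(x)}{|\omega - x|^2} = \frac{|\operatorname{Im} g|}{\operatorname{Im} \omega} \leq \frac{|g|^2}{t}.$$
Choose $\delta > 0$ such that every interval of length $2\delta$ has $\mu$-measure at most $t/4$. Split the integral $G_{\mu}(\omega)$ according to whether $|x - \operatorname{Re} \omega|$ exceeds $\delta$, and apply Cauchy--Schwarz to the near part:
$$ |g| \leq \frac{1}{\delta} + \left( \frac{t}{4} \right)^{1/2} \left( \frac{|g|^2}{t} \right)^{1/2} = \frac{1}{\delta} + \frac{|g|}{2}.$$
Thus $|g| \leq 2/\delta$, and by Stieltjes inversion $\mu_t$ has a bounded density $u(t,x)$. Finally, $k \, \mu_t(A/k) = \int_A u(t, x/k) \, dx$.
\end{proof}

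\textbf{Remarks.} The proof does not use equation \eqref{pde}, but the density $u$ does solve it; the derivation is essentially that of \cite{mfr}. Write $g(t,z) = G_{\mu_t}(z)$ for $\operatorname{Im} z > 0$, and sum \eqref{rec} over $j < m$. Since $|g_j'| \leq |\operatorname{Im} g_j|/\operatorname{Im} z$, the quotients $g_j'/g_j$ are bounded by $1/\operatorname{Im} z$. The Theorem and dominated convergence therefore give
$$ g(t,z) - g(0,z) = \int_0^t \partial_z \log g(\tau,z) \, d\tau.$$
Take imaginary parts and let $z$ approach the real axis. Almost everywhere, $g$ tends to the nonzero limit $\pi(Hu - iu)$, so the bounded function $\arg g$ tends to $\arctan(Hu/u) - \pi/2$, where the arctangent is read as $\pm \pi/2$ when $u = 0$. This gives \eqref{pde} in the sense of distributions.

The estimate \eqref{cons} does not require real roots. By the Gauss--Lucas theorem, Step 2 applies unchanged to complex roots in the disk $|z| \leq L$. Reality is needed in Step 3, because a measure in the plane is not determined by its Cauchy transform near infinity.

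\end{document}
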